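\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\fA}{{\mathfrak{A}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\bG}{{\mathbf{G}}}
\newcommand{\bS}{{\mathbf{S}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\Aut}{{\operatorname{Aut}}}
\newcommand{\End}{{\operatorname{End}}}
\newcommand{\Irr}{{\operatorname{Irr}}}
\newcommand{\cp}{{\operatorname{cp}}}
\newcommand{\GL}{{\operatorname{GL}}}
\newcommand{\SL}{{\operatorname{SL}}}
\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\Symp}{{\operatorname{Sp}}}
\newcommand{\PSL}{{\operatorname{L}}}
\newcommand{\PSU}{{\operatorname{U}}}
\newcommand{\OO}{{\operatorname{O}}}
\newcommand{\tw}[1]{{}^{#1}\!}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[The number of $\pi'$-degree characters]
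      {A square root bound for the number\\ of $\pi'$-degree characters}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{character degrees, Hall subgroups, McKay conjecture, coprime action}

\subjclass[2020]{20C15, 20D20, 20E45}

\begin{abstract}
We extend the bound $|\Irr_{p'}(G)|\ge2\sqrt{p-1}$ of Malle and Mar\'oti from
primes to integers. If $H$ is a Hall $\pi$-subgroup of a finite group $G$, and
$H$ is nilpotent or $G$ is $\pi$-separable, then $G$ has at least $2\sqrt{n-1}$
irreducible characters of $\pi'$-degree, for an explicit multiple $n$ of the
exponent of $H/H'$. For a single prime this replaces $p$ by a power $p^c$, for
all finite groups, and the result is optimal whenever $c$ is even. The
constant~$2$ is best possible for every finite set $\pi$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and $\pi$ a set of primes. We write $\Irr_{\pi'}(G)$
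for the set of complex irreducible characters of $G$ whose degree has no prime
divisor in $\pi$, and $k(G)$ for the class number of $G$. Malle and Mar\'oti
\cite{MM} showed that $|\Irr_{p'}(G)|\ge2\sqrt{p-1}$ for each prime $p$ dividing
$|G|$, strengthening the same bound for $k(G)$ from \cite{HK,Mar}. The purpose
of this paper is to show that the contributions of different primes, and of
different chief factors for one prime, multiply under the square root without
any loss in the constant.

For a group $K$ acting on a finite abelian group $A$ put
$$n(K,A)=\prod_V|\End_K(V)|,$$
where $V$ runs over the factors of a $K$-composition series of $A$. This
divisor of $|A|$ is a multiple of the exponent of $A$, and it equals $|A|$ when
$K$ is abelian. We call $G$ \emph{$\pi$-admissible} if each of its composition
factors is a $\pi$-group or has a (possibly trivial) nilpotent Hall
$\pi$-subgroup. If $|\pi|=1$, then every finite group is $\pi$-admissible. For
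arbitrary $\pi$, so are all $\pi$-separable groups and all groups with a
nilpotent Hall $\pi$-subgroup. A $\pi$-admissible group has exactly one
conjugacy class of Hall $\pi$-subgroups.

\begin{thm}   \label{thm:main}
 Let $G$ be a finite $\pi$-admissible group, $H$ a Hall $\pi$-subgroup of $G$,
 and $n=n(N_G(H),H/H')$. Then
 $$|\Irr_{\pi'}(G)|\ge2\sqrt{n-1}.$$
 The inequality is strict unless $n$ is a prime.
\end{thm}

Each of the following two consequences contains the bound of \cite{MM}.

\begin{cor}   \label{cor:main}
 Let $G$ be a finite group.
 \begin{enumerate}
  \item[\rm(a)] If $\pi=\{p_1,\ldots,p_j\}$ consists of $j$ prime divisors of
   $|G|$ and $G$ has a nilpotent Hall $\pi$-subgroup, then
   $|\Irr_{\pi'}(G)|\ge2\sqrt{p_1\cdots p_j-1}$.
  \item[\rm(b)] If a chief series of $G$ has $\ell$ non-Frattini factors of
   order divisible by the prime $p$, then $|\Irr_{p'}(G)|\ge2\sqrt{p^\ell-1}$.
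   In particular this holds if $G$ is $p$-solvable of $p$-length $\ell$.
 \end{enumerate}
\end{cor}

The core of the matter is a statement on coprime actions. For $n$ prime it is
due to Mar\'oti \cite{Mar}.

\begin{thm}   \label{thm:local}
 Let the finite group $K$ act on a finite abelian group $A$ of coprime order,
 and let $n=n(K,A)$. Then $k(A\rtimes K)\ge2\sqrt{n-1}$. Equality holds if and
 only if $A$ has prime order $n$ and $K$ acts faithfully and has order
 $\sqrt{n-1}$.
\end{thm}

The theorem of Malle and Mar\'oti has been refined before. The bound
$2\sqrt{p-1}$ remains valid for the almost $p$-rational characters of
$p'$-degree \cite{HMM}, and Fan \cite{Fan} has recently obtained it for the
height zero characters of a block of positive defect. For large $p$,
\c{C}\i narc\i\ and Keller \cite{CK} raised it to $\min\{a+b\mid ab=p-1\}$.
Together with the McKay Conjecture, now a theorem of Cabanes and Sp\"ath
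\cite{CS}, a result of Mar\'oti and Simion \cite{MS} gives a bound linear in $p$
when $p^2$ divides $|G|$. Bounds involving the abelianization of a Sylow
subgroup are proved for $p=2$ in \cite{HKY,Hung}, and one is conjectured for all
$p$ in \cite{Hung}. For sets of several primes we are only aware of results
producing one non-trivial character of $\pi'$-degree \cite{GSV,GH}.

In Proposition~\ref{prop:sharp} we show that Theorem~\ref{thm:main} gives the
exact minimum whenever $n$ is an even power of a prime, and that the
constant~$2$ is optimal for every finite set $\pi$. We do not determine the
exact minimum for all $n$. Two natural strengthenings are false. One cannot
replace $n$ by $|H/H'|$, as the Frobenius group $11^2\rtimes\SL_2(5)$ has only
ten classes. Nor can one allow arbitrary groups with a Hall $\pi$-subgroup: in
Proposition~\ref{prop:counter} we find such groups with $H$ metacyclic, $n$
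unbounded and $|\Irr_{\pi'}(G)|=2$. Our proofs depend on the classification of
finite simple groups.

\section{The McKay Conjecture}

Let $G$ be $\pi$-admissible. By a theorem of Wielandt each composition factor of
$G$ has a single conjugacy class of Hall $\pi$-subgroups, and by a theorem of
Chunikhin this property passes to extensions (see \cite{VR}). Let $H$ be a Hall
$\pi$-subgroup of $G$. Any subgroup $T$ with $H\le T\le G$ is again
$\pi$-admissible. Indeed, intersecting $T$ with a composition series of $G$
gives a series of $T$ each of whose factors is a subgroup of a composition
factor of $G$ containing a Hall $\pi$-subgroup of that factor.

We shall use the following known forms of the McKay Conjecture.

\begin{thm}   \label{thm:known}
 Let $G$ be a finite group.
 \begin{enumerate}
  \item[\rm(a)] If $G$ is $\pi$-separable with Hall $\pi$-subgroup $H$,
   $Z\le Z(G)$ and $\lambda\in\Irr(Z)$, then
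   $|\Irr_{\pi'}(G|\lambda)|=|\Irr_{\pi'}(N_G(H)|\lambda)|$.
  \item[\rm(b)] Let $L\unlhd G$, let $P$ be a Sylow $p$-subgroup of $L$ and
   $M=N_G(P)$. There is an $M$-equivariant bijection
   $\Omega:\Irr_{p'}(L)\to\Irr_{p'}(N_L(P))$ such that, for all $\theta$, the
   character triples $(G_\theta,L,\theta)$ and
   $(M_\theta,N_L(P),\Omega(\theta))$ are isomorphic, and $\theta$ and
   $\Omega(\theta)$ lie over the same character of $Z(L)$.
  \item[\rm(c)] Suppose in {\rm(b)} that $p$ is odd, $Z(L)\le Z(G)$, and
   $L/Z(L)$ is a direct power of a non-abelian simple group with non-trivial
   cyclic Sylow $p$-subgroups. Then $\Omega$ can be chosen so that the
   $p$-blocks of $\theta$ and $\Omega(\theta)$ are Brauer correspondents.
 \end{enumerate}
\end{thm}

Part (a) is due to Wolf \cite[Thm.~1.15]{Wolf} (see also \cite{CB}). Part (b) is
\cite[Thm.~B]{CS}, in the formulation of \cite{Rossi}. In (c) the simple groups
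involved in $L$ satisfy the inductive Alperin--McKay condition by
\cite[Thm.~1.1]{KS}, and the bijection is then provided by
\cite[Thm.~6.1, Prop.~6.2 and Thm.~7.1]{NS}.

The McKay equality fails for sets of primes, even for the cyclic Hall
$\{5,7\}$-subgroup of $J_4$ (see \cite[\S1]{CB}). However, the half of it that we
need is true.

\begin{prop}   \label{prop:mckay}
 Let $G$ be $\pi$-admissible with Hall $\pi$-subgroup $H$, let $Z\le Z(G)$ and
 $\lambda\in\Irr(Z)$. Then
 $|\Irr_{\pi'}(G|\lambda)|\ge|\Irr_{\pi'}(N_G(H)|\lambda)|$.
\end{prop}

By the theorems of Clifford and It\^o,
$\Irr_{\pi'}(N_G(H))=\Irr(N_G(H)/H')$, and $N_G(H)/H'$ splits over $H/H'$. Hence
Theorem~\ref{thm:main} follows from Proposition~\ref{prop:mckay}, proved in
Sections~\ref{sec:red} and~\ref{sec:simple}, and Theorem~\ref{thm:local}, proved
in Sections~\ref{sec:linear} and~\ref{sec:local}.

Part (a) of Corollary~\ref{cor:main} is immediate, as each $p_i$ divides
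$|H/H'|$. For (b), let $(G_i)$ be the chief series and $P$ a Sylow $p$-subgroup
of $G$. The groups $(P\cap G_i)P'$ are normal in $N_G(P)$. Suppose that
$(P\cap G_i)P'=(P\cap G_{i-1})P'$ although $p$ divides $|G_i/G_{i-1}|$. Working
modulo $G_{i-1}$ we have $P\cap G_i\le\Phi(P)$, so $G_i$ is $p$-nilpotent by
Tate's theorem \cite[IV.4.7]{Hup}. Then $G_i$ is a $p$-group contained in
$\Phi(P)$, and hence in $\Phi(G)$. It follows that $p^\ell$ divides
$n(N_G(P),P/P')$, which gives (b).

\section{Reduction to simple groups}   \label{sec:red}

Here we derive Proposition~\ref{prop:mckay} from the following property of
simple groups.

\begin{prop}   \label{prop:simple}
 Let $S$ be a non-abelian simple group and $\sigma$ a non-empty set of prime
 divisors of $|S|$ such that $S$ has a nilpotent Hall $\sigma$-subgroup. Then
 at least one of the following holds:
 \begin{enumerate}
  \item[\rm(i)] $\Irr_{p'}(X)=\Irr_{\sigma'}(X)$ for all $p\in\sigma$ and all
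   quasi-simple $X$ with $X/Z(X)\cong S$;
  \item[\rm(ii)] the Hall $\sigma$-subgroups of $S$ are cyclic of odd order.
 \end{enumerate}
\end{prop}

\subsection{Cyclic Hall subgroups}

\begin{lem}   \label{lem:cyclic}
 Let $p\ne r$ be primes and $X$ a finite group with non-trivial cyclic Sylow
 $p$- and $r$-subgroups $P$ and $R$ such that $[P,R]=1$. Let $B$ be a $p$-block
 of $X$ with defect group $P$. If its Brauer correspondent contains a character
 of $r'$-degree, then every $\chi\in\Irr(B)$ has $r'$-degree.
\end{lem}

\begin{proof}
Put $N=N_X(P)$ and $C=C_X(P)$, so that $|N:C|$ is prime to $pr$. Let
$\varphi\in\Irr(C/P)$ be the canonical character of a root of $B$. Then
$\varphi(1)$ divides all degrees in the Brauer correspondent of $B$, so it is
prime to $r$. By Dade's formulas \cite{Dade}, for all generators $x$ of $P$,
$$\chi(x)=a\sum_{\mu\in\Lambda}\mu(x),$$
where either $\Lambda=\{1_P\}$ and $a=\pm\varphi(1)|N:N_\varphi|$, or $\Lambda$
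is an $N$-orbit on $\Irr(P)$ and $a=\pm\varphi(1)$. In both cases $r\nmid a$ and
$p\nmid|\Lambda|$.

Let $\mathfrak r$ be a maximal ideal of the ring of algebraic integers
containing $r$. If $\sum_{\mu\in\Lambda}\mu$ vanished modulo $\mathfrak r$ on all
generators of $P$, then modulo $\mathfrak r$ it would be invariant under
multiplication by a character $\nu$ of order $p$. The characters of $P$ are
linearly independent modulo $\mathfrak r$, so we would get $\Lambda\nu=\Lambda$,
contrary to $p\nmid|\Lambda|$. Thus for some generator $x$ of $P$, and a
generator $y$ of $R$, we have
$\chi(xy)\equiv\chi(x)\not\equiv0\pmod{\mathfrak r}$. By Brauer's second main
theorem $y$ lies in a defect group of the $r$-block of $\chi$. So $R$ is such a
defect group, and $\chi$ has height zero because $R$ is cyclic.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:mckay}}

The induction, on $|G:Z|$, is modelled on \cite{IMN} and \cite{CB}. We may assume
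$Z<G$. Let $L/Z$ be a chief factor of $G$, put $N=N_G(H)$, and let $\Theta$ be
the set of $H$-invariant members of $\Irr_{\pi'}(L|\lambda)$.

As $LH\unlhd LN$ and $LH/L$ is a $\pi$-group, each character in
$\Irr_{\pi'}(LN|\lambda)$ lies over a member of $\Theta$. If $\theta$ and
$\theta^g$ both lie in $\Theta$, where $g\in G$, then $H$ and $H^g$ are conjugate
in $G_{\theta^g}$, so $\theta$ and $\theta^g$ are $N$-conjugate. For
$\theta\in\Theta$ the Frattini argument gives $N_{G_\theta}(LH)=(LN)_\theta$.
Replace $(G_\theta,L,\theta)$ by an isomorphic character triple whose normal
subgroup is central. The new group is $\pi$-admissible, so induction yields
$$|\Irr_{\pi'}(G_\theta|\theta)|\ge|\Irr_{\pi'}((LN)_\theta|\theta)|.$$
Both inertia groups have $\pi'$-index. Applying the Clifford correspondence and
summing over the $N$-orbits on $\Theta$ we find
$|\Irr_{\pi'}(G|\lambda)|\ge|\Irr_{\pi'}(LN|\lambda)|$. By induction we may
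therefore assume that $G=LN$.

If $L/Z$ is a $\pi$-group or a $\pi'$-group, then $G$ is $\pi$-separable and
Theorem~\ref{thm:known}(a) applies. Otherwise $L$ is a central product of
$Z=Z(L)$ and quasi-simple groups $X_1,\ldots,X_t$ with the same simple quotient
$S$, and Proposition~\ref{prop:simple} applies to the set $\sigma$ of primes in
$\pi$ dividing $|S|$. Choose $p\in\sigma$, let $P$ be the Sylow $p$-subgroup of
the nilpotent group $H\cap L$, and put $M=N_G(P)$. Then $N\le M<G$. Take $\Omega$
as in Theorem~\ref{thm:known}(b), and in case (ii) as in
Theorem~\ref{thm:known}(c).

We claim that $\theta\in\Irr_{p'}(L)$ has $\pi'$-degree whenever $\Omega(\theta)$
has. Let $\theta_i\in\Irr(X_i)$ and $\varphi_i\in\Irr(N_{X_i}(P\cap X_i))$ lie
under $\theta$ and $\Omega(\theta)$ respectively. Then
$\theta(1)=\prod\theta_i(1)$, and $\theta_i(1)$ divides $|S|$. So the claim is
clear in case (i). In case (ii) no prime in $\sigma$ divides the order of the
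Schur multiplier of $S$, whence $X_i$ has a cyclic Hall $\sigma$-subgroup.
Conjugacy classes of $X_i$ are conjugacy classes of $L$, so comparing central
characters shows that the blocks of $\theta_i$ and $\varphi_i$ are Brauer
correspondents. The claim now follows from Lemma~\ref{lem:cyclic}.

Each character in $\Irr_{\pi'}(M|\lambda)$ lies over some $\Omega(\theta)$ of
$\pi'$-degree for which $|M:M_\theta|=|G:G_\theta|$ is a $\pi'$-number. For such
$\theta$ the claim and the isomorphism of character triples give
$|\Irr_{\pi'}(G|\theta)|=|\Irr_{\pi'}(M|\Omega(\theta))|$. Since $G=LM$ and
$\Omega$ is $M$-equivariant, we obtain
$|\Irr_{\pi'}(G|\lambda)|\ge|\Irr_{\pi'}(M|\lambda)|$. Induction applied to $M$
completes the argument. \qed

\section{Simple groups with a nilpotent Hall subgroup}   \label{sec:simple}

This section contains the proof of Proposition~\ref{prop:simple}. Commuting Sylow
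subgroups of simple groups were analysed in \cite{BFM,MN}; we include the
argument for the precise statement that we need. As (i) is trivial for
$|\sigma|=1$, assume that $|\sigma|\ge2$.

\subsection{Alternating and sporadic groups}

Let $p<r$ be primes and $P$ a Sylow $p$-subgroup of $\fA_m$, $m\ge5$. Then $P$
has fewer than $r$ orbits of any given length. So an $r$-element centralizing
$P$ fixes each orbit, acts semiregularly on it, and is therefore trivial. Thus
alternating groups do not occur. For the sporadic groups and $\tw2F_4(2)'$ the
centralizer orders in \cite{Atl} leave only $J_1$ with $\sigma=\{3,5\}$ and $J_4$
with $\sigma=\{5,7\}$, and both satisfy (ii).

\subsection{Groups of Lie type}

A Sylow subgroup of $S$ for the defining characteristic is self-centralizing, so
this prime is not in $\sigma$. Assume first that $S$ is not a Suzuki or Ree
group. Write $S=X/Z(X)$ with $X=\bG^F$, where $\bG$ is simple, simply connected
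and defined over $\FF_v$. Let $\mathcal D$ be the set of all $d$ such that the
cyclotomic polynomial $\Phi_d$ divides the order polynomial of $X$.

\begin{lem}   \label{lem:tori}
 Let $d,e\in\mathcal D$ be distinct, and suppose that a Sylow $d$-torus of $\bG$
 commutes with a Sylow $e$-torus. Then $\bG$ has type $D_{2c}$ with $c\ge3$ odd,
 $\{d,e\}=\{c,2c\}$, and $\Phi_d$ and $\Phi_e$ divide the order polynomial
 exactly once.
\end{lem}

\begin{proof}
In exceptional types other than $\tw3D_4$ the order formulas show that every
non-trivial Sylow torus has dimension greater than half the rank. In $\tw3D_4$
dimensions only allow $\{d,e\}=\{1,2\}$, but the centralizer of a Sylow $1$-torus
has order polynomial $\Phi_1^2\Phi_3$.

For classical types we use the structure of the centralizer of a Sylow $d$-torus
(see \cite[\S3A]{BMM}). In type $A$ its order polynomial divides
$(x^d-1)^a|\GL_s(x)|$ with $s<d$. Hence $e\le d$, and $d\le e$ by symmetry, a
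contradiction. For $\tw2A$ replace $x$ by $-x$. In types $B_m$, $C_m$ and
$\tw{(2)}D_m$ put $d_0=d/\gcd(d,2)$ and $e_0=e/\gcd(e,2)$. The order polynomial of
the centralizer is $(x^{d_0}+(-1)^d)^a$ times that of a group of the same
(possibly twisted) type and rank $s=m-ad_0$. Here $s<d_0$, except that $s=d_0$ is
possible in type $D$. So $e_0\le d_0$, and by symmetry $e_0=d_0$. This means
$\{d,e\}=\{d_0,2d_0\}$ with $d_0$ odd. Now $\Phi_e$ can divide the above
polynomial only if $s=d_0$, and then only once. By symmetry $a=1$, whence
$m=2d_0\ge4$.
\end{proof}

Let $p,r\in\sigma$ be distinct. The preimage in $X$ of a nilpotent subgroup of
$S$ is nilpotent, so $X$ has commuting Sylow $p$- and $r$-subgroups $P$ and $R$.
Let $d\in\mathcal D$ be the order of $v$ modulo $p$ (modulo $4$ if $p=2$). By
\cite[Thms.~5.14 and~5.19]{MaH}, $N_X(P)$ normalizes a Sylow $d$-torus $\bS$,
apart from certain cases with $p=2$, $X=\Symp_{2m}(v)$ or with $p=3$,
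$X\in\{\SL_3(v),\SU_3(v),G_2(v)\}$. In those cases $C_X(P)$ is a $p$-group, so
they do not arise here. Thus $R$ normalizes $\bS$ and centralizes
$O_p(\bS^F)\le P$. The cocharacter group $Y$ of $\bS$ is a
$\mathbb Z[\zeta_d]$-lattice, and $O_p(\bS^F)$ maps onto $Y/\mathfrak pY$ for a
prime $\mathfrak p$ above $p$. A $p'$-group acting trivially on
$Y/\mathfrak pY$ acts trivially on $Y$, so $R\le C_X(\bS)$. Consequently
$C_\bG(\bS)$ contains a Sylow $e$-torus of $\bG$ for every $e\in\mathcal D$ with
$r\mid\Phi_e(v)$.

For $r=2$ this would apply to both $e=1$ and $e=2$, contradicting
Lemma~\ref{lem:tori}. So each $r\in\sigma$ is odd. The numbers $e$ with
$r\mid\Phi_e(v)$ differ by powers of $r$, so the lemma also shows that only one
of them, say $d_r$, lies in $\mathcal D$. In particular $R$ lies in a Sylow
$d_r$-torus. If the $d_r$, $r\in\sigma$, are not all equal, then (ii) holds by
Lemma~\ref{lem:tori}.

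Suppose that $d_r=d$ for all $r\in\sigma$. Then $v$ has order $d$ modulo two odd
primes. This does not happen in the groups with exceptional Schur multiplier, so
$X$ is the full covering group of $S$. By Jordan decomposition and the formulas
for unipotent degrees (see \cite{GM}), every degree of $X$ has the form
$c^{-1}v^a\prod_{e\in\mathcal D}\Phi_e(v)^{m_e}$ with $m_e\ge0$, where each prime
divisor of the integer $c$ is bad for $\bG$ or divides $|Z(X)|$. Such a prime, if
it does not divide $v$, divides $\Phi_e(v)$ for at least two $e\in\mathcal D$. So
it is not in $\sigma$. Hence the degree is prime to a given $r\in\sigma$ if and
only if $m_d=0$, and (i) holds.

Finally, in the Suzuki and Ree groups the non-trivial Sylow $2$- and
$3$-subgroups are self-centralizing. All other Sylow subgroups of $\tw2B_2(v)$
and ${}^2G_2(v)$ are cyclic, which gives (ii). For $S=\tw2F_4(v)$, $v\ge8$, each
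prime divisor $p\ge5$ of $|S|$ divides just one of the numbers
$$v\pm1,\quad v\pm\sqrt{2v}+1,\quad v^2-v+1,\quad v^2+v+1\pm(v+1)\sqrt{2v}.$$
The centralizer of a Sylow $p$-subgroup is a maximal torus whose order is this
number or its square (see \cite[\S8]{MaH}). So all primes in $\sigma$ belong to
the same number. Up to powers of $2$ and $3$ the degrees of $S$ are products of
the displayed numbers, and the Schur multiplier is trivial. Thus (i) holds, and
Proposition~\ref{prop:simple} is proved.

\section{Linear groups with few orbits}   \label{sec:linear}

We write $\cp(X)=k(X)/|X|$. This is multiplicative on direct products and does
not decrease on passing to a quotient. For $Y\le X$ we have
$$\cp(Y)/|X:Y|^2\le\cp(X)\le\cp(Y)$$
(see \cite{Ga}). In particular, if $X$ and $Y$ are finite subgroups of
$\GL_d(\CC)$ with $X\le\CC^\times Y$, then $\cp(X)\ge\cp(Y)$.

Throughout this section $q$ is a power of a prime $p$. Three linear groups will
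be called \emph{exceptional}: the normalizer of $Q_8$ in $\GL_2(5)$, which has
order $96$ and $\cp=1/6$, and the subgroups $\SL_2(5)$ and $\SL_2(5)\times C_5$
of $\GL_2(11)$, which have $\cp=3/40$. All three are transitive on non-zero
vectors.

\subsection{The primitive case}

\begin{lem}   \label{lem:factor}
 Let $u\ge8$ be a power of $p$. Let $X$ be a quasi-simple $p'$-group, or a
 central product of a cyclic and an extraspecial $s$-group with $s\mid u-1$.
 Let $\chi\in\Irr(X)$ be faithful of degree $d$, and let $\Gamma\le\Aut(X)$ be a
 $p'$-group fixing $\chi$. Then $|\Gamma|\le u^{d-1}$, or $u\ge11$ and $d$, $X$,
 $|\Gamma|$ are as in Table~\ref{tab:small}. In all cases
 $2|\Gamma|\le u^{h(d)}$, where $h(d)=d$ for $d\le3$ and $h(d)=d+1$ for $d\ge4$.
\end{lem}

\begin{table}[htbp]
 \caption{Large groups of small degree}  \label{tab:small}
\[\begin{array}{|c|l|r|r|}
\hline
 d& X& |\Gamma|\le& \beta\cr
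\hline
 2& 2\text{-group}& 24& 24/3\\
  & 2.\fA_5& 60& 120/9\\
 3& 3\text{-group}& 216& 216/7\\
  & \PSL_2(7)& 168& 168/6\\
  & 3.\fA_6& 360& 1080/17\\
 4& 2\text{-group}& 11520& 11520/11\\
  & 2.\fA_7& 2520& 5040/16\\
  & 2.\PSU_4(2)& 25920& 51840/34\\
 5& \PSU_4(2)& 25920& 25920/20\\
 6& 2.J_2& 604800& 1209600/38\\
  & 6_1.\PSU_4(3)& 6531840& 39191040/169\\
 8& 2\text{-group}& 92897280& 92897280/30\\
  & 2.\OO_8^+(2)& 348364800& 696729600/112\\
\hline
\end{array}\]
\end{table}

\begin{proof}
If $X$ is an $s$-group and $d=s^a$, then
$|\Gamma|\le d^2|\Symp_{2a}(s)|\le d^{2a+3}$. This is at most $8^{d-1}$ unless
$d\in\{2,3,4,8\}$. These four degrees do not occur for $u=8$, where $s=7$. For
$u=9$ we have $s=2$, and the $3'$-group $\Gamma$ has order at most $8$, $320$,
$2^{15}\cdot35$ for $d=2$, $4$, $8$ respectively, which is less than $9^{d-1}$.

Now let $X$ be quasi-simple and $S=X/Z(X)$. If $S=\fA_m$ with $m\ge9$, then $m<p$
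and $d\ge m-1$, so $|\Gamma|\le m!\le u^{m-2}\le u^{d-1}$. For other $S$ and
$d\le250$ the claim is read off from the list of all such pairs $(X,d)$ in
\cite{HM}, together with \cite{Atl}. Here one uses that $u\ne8$, that $u=9$
forces $S$ to be a Suzuki group, and that $u\ge17$ for $X=6.Suz$.

Suppose $d>250$. Sporadic groups, $\tw2F_4(2)'$ and $\fA_m$, $m\le8$, have
$|\Aut(S)|<8^{250}$. Otherwise $S$ comes from an algebraic group of rank $l$ with
parameter $v\ge2$ (so $v^2$ is the field size for Suzuki and Ree groups). Then
$|S|\le v^{4l^2}$, and $v^l\le3d$ by \cite{LS}. As $S$ is $2$-generated,
$$|\Gamma|\le|S|^2\le(3d)^{8\log_2(3d)}\le8^{d-1}.$$
The last assertion follows by inspection of the table.
\end{proof}

\begin{prop}   \label{prop:prim}
 Let $W$ be a finite $\FF_q$-space, $q\ge4$, and let $L\le\GL(W)$ be an
 absolutely irreducible primitive $p'$-group. If $q\le7$ assume that $L$ is
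 transitive on $W\setminus\{0\}$. Then $\cp(L)|W|\ge q$, or $L$ is exceptional.
\end{prop}

\begin{proof}
We start from the usual description of primitive groups, as in the proof of
\cite[Lemma~2.1]{MS}. Among the fields $E$ with
$\FF_q\subseteq E\subseteq\End_{\FF_q}(W)$ that are normalized by $L$ choose one
of largest order $u=q^f$. Put $d=\dim_EW$, $L_0=C_L(E)$ and $Z=L\cap E$. We shall
prove that, for non-exceptional $L$,
\begin{equation}   \label{eq:prim}
 \cp(L_0)\ge u^{1-d}.
\end{equation}
This suffices, since $|L:L_0|\le f$ then gives $\cp(L)|W|\ge q^f/f^2\ge q$. As
$Z$ is central in $L_0$, \eqref{eq:prim} holds whenever $|L_0:Z|\le u^{d-1}$.

Let $N\unlhd L$ with $N\le L_0$. The $E$-span of $N$ is a semisimple algebra. Its
centre is a field by primitivity, and so equals $E$. Hence the $EN$-module $W$ is
a multiple of an absolutely irreducible one, and $N\le Z$ if $N$ is abelian. By
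P.~Hall's theorem on groups of symplectic type, $F:=F^*(L_0)$ is therefore a
central product $ZX_1\cdots X_b$ with each $X_j$ as in Lemma~\ref{lem:factor},
namely a component of $L_0$ or a non-abelian $O_s(L_0)$. The Brauer character of
$X_j$ on $W$ is a multiple of a faithful irreducible character of degree
$d_j\ge2$, and $d_0:=d_1\cdots d_b$ divides $d$. The subgroup $L_1$ of $L_0$
normalizing every $X_j$ has index at most $b!$. Let $\Gamma_j$ be the group it
induces on $X_j$. Since $C_{L_0}(F)=Z$,
$$|L_0:Z|\le b!\,|\Gamma_1|\cdots|\Gamma_b|.$$
In particular we may assume $b\ge1$, and so $d\ge2$.

Suppose first that $u\le7$, so $u=q$ and $L$ is transitive. By Hering's theorem
(see \cite[Appendix~1]{Li}) a transitive $p'$-group in characteristic $2$, $5$ or
$7$ lies in $\Gamma\mathrm{L}_1(p^a)$, where $|W|=p^a$, or else
$|W|\in\{5^2,7^2\}$. In the first case $L\cap\FF_{p^a}^\times$ has order at least
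$(p^a-1)/a>p^{a/2}-1$ and so generates $\FF_{p^a}$. This field then contains
$\FF_q$, contrary to $d\ge2$. In the second case $X_1$ is a $2$-group, and $L/Z$
is $\fA_4$ or $\fS_4$. Lifting to $\CC$ we get $\cp(L)\ge\cp(\SL_2(3))=7/24$,
respectively $\cp(L)\ge\cp(\GL_2(3))=1/6$. So \eqref{eq:prim} holds unless $q=5$
and $L/Z\cong\fS_4$, in which case $L$ is exceptional.

From now on $u\ge8$. Lemma~\ref{lem:factor} gives
$$|L_0:Z|\le b!\,2^{-b}u^\Sigma,\qquad\text{where}\quad
  \Sigma=\sum_jh(d_j)\le\tfrac54\sum_jd_j\le\tfrac54\,b\,2^{1-b}d_0.$$
For $b\ge4$ we have $\Sigma\le5d_0/8$ and $b!\le8^{3d_0/8-1}$, as $d_0\ge2^b$.
For $b=3$ we have $\Sigma<d_0$, and the same is true for $b=2$ unless
$d_1=d_2=2$. In all these cases $|L_0:Z|\le u^{d-1}$. In the remaining ones
$\Sigma\le2d_0-1$, so we are done unless $d=d_0$. Thus $F$ is absolutely
irreducible.

Let $b=2$ and $d=4$. One of the $X_j$ is $\SL_2(5)$, so $u\ge11$. After lifting
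to $\CC$ we have $L_1\le\CC^\times(Y_1\otimes Y_2)$ with
$Y_j\in\{\SL_2(5),\GL_2(3)\}$. Hence $\cp(L_0)\ge(3/40)^2/4>11^{-3}$.

Let $b=1$. By Lemma~\ref{lem:factor} we may assume that $u\ge11$ and that $X=X_1$
appears in Table~\ref{tab:small}. We claim that $\cp(L_0)\ge1/\beta$ with $\beta$
as given there. Suppose that $X$ is an $s$-group and $d=s^a$. As $F$ spans
$\End_E(W)$, each coset of $F$ in $L_0$ contains an element $g$ of non-zero
trace, and the elements $gz$, $z\in Z$, are pairwise non-conjugate. So
$k(L_0)\ge|Z|\,k(L_0/F)$. Since $|F:Z|=d^2$ and $L_0/F$ embeds in
$\Symp_{2a}(s)$, we get $\cp(L_0)\ge\cp(\Symp_{2a}(s))/d^2=1/\beta$. If $X$ is
quasi-simple, then after lifting $L_0\le\CC^\times Y$, where $Y$ is the
reflection group $G_{34}$ for $X=6_1.\PSU_4(3)$, the Weyl group $W(E_8)$ for
$X=2.\OO_8^+(2)$, and $Y=X$ otherwise. Here $\beta=|Y|/k(Y)$, and the claim
follows.

Now $\beta\le11^{d-1}$ with three exceptions. For $2.\PSU_4(2)$ and
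$6_1.\PSU_4(3)$ we have $\beta\le13^{d-1}$, and $u\ne11$ since $|X|$ does not
divide $|\GL_d(11)|$. For $2.\fA_5$ we have $u\equiv\pm1\pmod{10}$, so either
$u\ge19>\beta$, or $u=q=11$ and $L$ is exceptional.
\end{proof}

\subsection{The general case}

Let $K\le\GL(V)$ be an irreducible $p'$-group, where $V$ is a finite
$\FF_p$-space. Let $q=|\End_K(V)|$ and let $\omega$ be the number of $K$-orbits
on $V$, including $\{0\}$. We say that $V$ has \emph{few orbits} if either
$q\ge8$ and $\omega\le2\sqrt q-1$, or $4\le q\le7$ and $\omega=2$.

\begin{prop}   \label{prop:few}
 If $V$ has few orbits, then $\cp(K)|V|\ge q$ or $K$ is exceptional.
\end{prop}

\begin{proof}
Over $\FF_q$ we may write $V=W^t$ and $K\le L\wr\fS_t$, with $L\le\GL(W)$ an
absolutely irreducible primitive $p'$-group. For $t=1$ apply
Proposition~\ref{prop:prim}. Let $t\ge2$. Counting the non-zero components of a
vector shows $\omega\ge t+1$. So $q\ge8$ and $t+2\le2\sqrt q$, and the inequality
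of arithmetic and geometric means gives $t!\le((t+2)/2)^{t-1}\le q^{(t-1)/2}$.
Thus
$$\cp(K)|V|\ge(\cp(L)|W|)^t/(t!)^2\ge q$$
if $L$ is not exceptional. If it is, then $q=11$, $t\le4$ and $\cp(L)|W|>9$, and
we conclude from $9^t/(t!)^2>11$ for $t=2,3,4$.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}   \label{sec:local}

Write $AK$ for $A\rtimes K$, and let $\pi$ be the set of prime divisors of $|A|$.
Sorting the elements of $AK$ by their $\pi$-parts gives
\begin{equation}   \label{eq:count}
 k(AK)=\sum_{a\in A/K}k(K_a)
      =\frac1{|K|}\sum_{\substack{g,h\in K\\ gh=hg}}|C_A(\langle g,h\rangle)|,
\end{equation}
where $a$ runs over orbit representatives. By coprimality the right hand side
depends only on the composition factors of $A$. So we may assume that
$A=V_1\times\cdots\times V_\ell$ with irreducible modules $V_i$. Put
$q_i=|\End_K(V_i)|$, $D_i=C_K(V_i)$ and $K_i=K/D_i$.

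If $V_i$ has characteristic $p$, then $\log_pq_i$ is the number of its
composition factors over $\overline\FF_p$. Hence $n(K,A)$ does not decrease when
$K$ is replaced by a subgroup. For a $K$-invariant decomposition $A=V\times B$,
\eqref{eq:count} yields
\begin{equation}   \label{eq:strip}
 k(AK)=\sum_{x\in V/K}k(BK_x).
\end{equation}

The groups described in the theorem clearly have $2\sqrt{n-1}$ classes. We assume
that $k(AK)\le2\sqrt{n-1}$ and prove by induction on $|AK|$ that $AK$ is one of
them. Note that $A\ne1$. Also $K$ is faithful, as otherwise $AK/C_K(A)$ would
have fewer than $2\sqrt{n-1}$ classes.

\subsection{Reduction to modules with few orbits}

Let $V=V_i$ and $q=q_i$, and let $\omega\ge2$ be the number of $K$-orbits on $V$.

Suppose $\ell=1$. If $K=1$, then $|A|=n=2$ and we are done. Otherwise
$\omega+1\le\omega-1+k(K)\le2\sqrt{q-1}$. This shows that $V$ has few orbits,
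unless $q\in\{5,7\}$, $\omega=3$ and $|K|=2$. In that case $AK$ is dihedral of
order $10$, and again we are done.

Suppose $\ell\ge2$. Let $B$ be the product of the other $V_j$, and $m=n/q\ge2$.
We claim that
\begin{equation}   \label{eq:omega}
 \omega^2(m-1)<qm-1.
\end{equation}
If not, then \eqref{eq:strip} and induction give
$k(AK)\ge2\omega\sqrt{m-1}\ge2\sqrt{n-1}$, and equality holds throughout. By
induction $|K_x|=\sqrt{m-1}$ for all $x\in V$, including $x=0$. Then $K$ acts
trivially on $V$ and $\omega=q$. But $q^2(m-1)>qm-1$, so equality is impossible.

If the smallest $q_i$ were at most $3$, then for this $i$ we would have $m\ge q$
and $\omega^2\ge q+1$, against \eqref{eq:omega}. So all $q_i\ge4$, whence $m\ge4$
and \eqref{eq:omega} gives $\omega^2<(4q-1)/3$. Thus we may assume that every
$V_i$ has few orbits.

\subsection{The exceptional modules}

Next we prove that
\begin{equation}   \label{eq:cp}
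 \cp(K)\,|A|\ge n.
\end{equation}
Number the $V_i$ so that those with $K_i$ exceptional come last. Put $C_0=K$,
$C_i=D_1\cap\cdots\cap D_i$, and
$$\rho_i=\frac{\cp(K/C_i)}{\cp(K/C_{i-1})}\cdot\frac{|V_i|}{q_i}.$$
We have to show $\prod\rho_i\ge1$. Since $K/C_i$ embeds in $K/C_{i-1}\times K_i$,
we have $\rho_i\ge\cp(K_i)|V_i|/q_i$. By Proposition~\ref{prop:few} this gives
$\rho_i\ge1$ if $K_i$ is not exceptional, and $\rho_i\ge33/40$ if it is.

As $|A|$ and $|K|$ are coprime, all exceptional $K_i$ belong to the same
$q\in\{5,11\}$. For such $i$ let $Q_i\unlhd K_i$ be $Q_8$, respectively
$\SL_2(5)$, and let $R_i/D_i$ be the Fitting subgroup $F(K_i)$, which is
$C_4\circ Q_8$, respectively $Z(K_i)$. We need three facts.
\begin{enumerate}
 \item[(a)] $F(K_i)$ is the only normal subgroup of $K_i$ with quotient $\fS_3$,
  respectively $\fA_5$.
 \item[(b)] If $N\unlhd K_i$ and $N\not\le F(K_i)$, then $[Q_i,N]=Q_i$.
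 \item[(c)] If $N\unlhd K_i$ and $N\le F(K_i)$, then at least $|N|/4$ irreducible
  characters of $N$ extend to $K_i$.
\end{enumerate}
The first two are clear. For (c) with $q=11$ take the characters of odd order.
For $q=5$ either $|N|\le4$, or $N$ is $Q_8$ or $C_4\circ Q_8$. In the last two
cases restrict $1,\chi$, respectively $1,\chi,\det\chi,\chi\det\chi$, where
$\chi$ is the Brauer character of $V_i$.

Call an exceptional index $i$ \emph{old} if $C_{i-1}\le R_i$, and \emph{new}
otherwise. If $i$ is old, then $C_{i-1}/C_i$ is isomorphic to its image
$N\le F(K_i)$. By (c) and Gallagher's theorem
$k(K/C_i)\ge\frac14|N|\,k(K/C_{i-1})$, so $\rho_i\ge q/4\ge5/4$.

Let $i$ be new. We claim that $R_j=R_i$ for some $j>i$. If not, then
$D_j\not\le R_i$ for all $j>i$, by (a). By (b) the image of
$[C_{i-1},D_{i+1},\ldots,D_\ell]$ in $K_i$ contains $Q_i$. This commutator
centralizes $B=\prod_{j\ne i}V_j$, and $C_K(B)$ embeds in $K_i$. So $BK$ has a
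normal subgroup $Q\le C_K(B)$ mapping isomorphically onto $Q_i$. At least $s$
irreducible characters of $Q$ extend to $BK$, where $s=2$ for $q=5$ and $s=9$ for
$q=11$. If $\ell\ge2$, then $m=n/q\ge4$, and \eqref{eq:strip}, Gallagher's
theorem and induction give, for $0\ne x\in V_i$,
$$k(AK)\ge s\,k(BK/Q)+k(BK_x)\ge2(s+1)\sqrt{m-1}>2\sqrt{qm-1}.$$
If $\ell=1$, then $k(AK)>k(K)\ge9>2\sqrt{q-1}$. Both are contradictions, which
proves the claim.

Whenever $i<j$ and $R_i=R_j$, the index $j$ is old, since
$C_{j-1}\le D_i\le R_j$. So distinct new indices have distinct $R_i$, and by the
claim there are at least as many old indices as new ones. As
$\frac54\cdot\frac{33}{40}>1$, we obtain \eqref{eq:cp}.

\subsection{Conclusion}

We finish with the estimate by arithmetic and geometric means that also underlies
\cite{HK,Mar}. By \eqref{eq:count}, \eqref{eq:cp} and $\cp(K)\le1$,
$$k(AK)\ge k(K)+\frac{|A|-1}{|K|}\ge2\sqrt{\cp(K)(|A|-1)}\ge2\sqrt{n-1}.$$
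So equality holds at each step. Thus $K$ is abelian, $|A|=n=|K|^2+1$, and $K$
acts freely on $A\setminus\{1\}$. Each $V_i$ then has order at least
$|K|+1>\sqrt n$, so $\ell=1$ and $n$ is a prime power. By Lebesgue's theorem
\cite{Le} a number $e^2+1$ with $e\ge1$ is never a proper power, so $n$ is prime.
This proves Theorem~\ref{thm:local}, and with it Theorem~\ref{thm:main}.

\section{Examples}

It remains to justify the claims made at the end of the Introduction. Below, $n$
has the same meaning as in Theorem~\ref{thm:main}.

\begin{prop}   \label{prop:sharp}
 Let $\epsilon>0$.
 \begin{enumerate}
  \item[\rm(a)] For every power $v>1$ of a prime $p$ there is a group $G$ with
   $n=v^2$ and $|\Irr_{p'}(G)|=\lceil2\sqrt{n-1}\,\rceil$.
  \item[\rm(b)] For every finite set $\pi\ne\emptyset$ there are metabelian
   groups $G$ with $n$ arbitrarily large and divisible by all primes in $\pi$,
   such that $|\Irr_{\pi'}(G)|<(2+\epsilon)\sqrt n$.
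  \item[\rm(c)] For infinitely many pairs of primes $\pi=\{p,r\}$ there is a
   group $G$ with a cyclic Hall subgroup of order $pr$ and
   $|\Irr_{\pi'}(G)|<(2+\epsilon)\sqrt{pr}$.
 \end{enumerate}
\end{prop}

\begin{proof}
All examples have the form $G=A\rtimes K$ with $A$ an abelian $\pi$-group and $K$
an abelian $\pi'$-group. Then $n=|A|$, and by \eqref{eq:count}
$$|\Irr_{\pi'}(G)|=k(G)=\sum_{a\in A}|K_a|^2/|K|.$$
For (a) take $G=\FF_{v^2}\rtimes\FF_v^\times$, which has $2v$ classes.

In (b) we may now assume that $\pi=\{p_1,\ldots,p_j\}$ with $j\ge2$. Choose an
even $f$ such that $p_i^f-1$ is divisible by a high power of $p_k$ whenever
$k\ne i$. Then all $c_i:=(p_i^f-1)_\pi$ are large; put $c=\prod c_i$. By the
prime number theorem for arithmetic progressions there is a prime
$s\equiv-1\pmod{4p_1\cdots p_j}$ with $s/c$ close to $1$. Note that $(s-1)/2$ is
a $\pi'$-number. For a $\pi'$-number $b$ divisible by $(s-1)/2$ put
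$v_i=p_i^{fb}$. Then $s\mid v_i-1$ and $(v_i-1)_\pi=c_i$.

Let $A=\prod A_i$ with $A_i=\FF_{v_i}^2$, and $K=\langle z\rangle\times\prod E_i$.
Here $E_i\le\FF_{v_i}^\times$ has order $(v_i-1)/c_i$ and acts by scalars on
$A_i$ and trivially on the other factors. The element $z$ has order $s$ and acts
on each $A_i$ as $\operatorname{diag}(1,\zeta_i)$ with $\zeta_i$ of order $s$. If
$a\in A$ has support $I\ne\emptyset$, then $|K_a|\le s\prod_{i\notin I}|E_i|$,
and $|K_a|=\prod_{i\notin I}|E_i|$ as soon as some component of $a$ has two
non-zero coordinates. Therefore
$$\lim_{b\to\infty}\frac{k(G)}{\sqrt n}
  =\frac sc+\frac cs\sum_{I\ne\emptyset}\ \prod_{i\notin I}c_i^{-2}
  \le\frac sc+\frac cs\prod_i(1+c_i^{-2}),$$
which is less than $2+\epsilon$ for suitable $f$ and $s$.

For (c), the Maynard--Tao theorem \cite{May} provides positive integers $b\ne c$
such that $p=b^2x+1$ and $r=c^2x+1$ are both prime for infinitely many $x$. Let
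$A=C_p\times C_r$, and let $K$ be a fibre product over $C_x$ of
$C_{bx}\le\Aut(C_p)$ and $C_{cx}\le\Aut(C_r)$. Then $|K|=bcx$ is prime to $pr$ for
large $x$, and $k(G)=2bc(x+1)$, while $\sqrt{pr}>bcx$.
\end{proof}

\begin{prop}   \label{prop:counter}
 For every odd prime $r$ there are a simple group $G$ and a set $\pi$ of two
 primes such that $G$ has a metacyclic Hall $\pi$-subgroup $H$ with $|H/H'|=r$,
 and $|\Irr_{\pi'}(G)|=2$.
\end{prop}

\begin{proof}
Choose a prime $v$ which is a primitive root modulo $r^2$. Then $G=\SL_r(v)$ is
simple, $\GL_r(v)=G\times C_{v-1}$, and $|G|_r=r$. Let $s$ be a prime divisor of
$(v^r-1)/(v-1)$, so that $v$ has order $r$ modulo $s$, and let $\pi=\{r,s\}$. The
normalizer of a Singer cycle contains a Hall $\pi$-subgroup $H$ of $G$, which is
a Frobenius group with cyclic kernel and complement of order $r$.

By Jordan decomposition, an irreducible character of $\GL_r(v)$ of $s'$-degree
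either has degree $\prod_{i<r}(v^i-1)$, which is divisible by $r$, or is a
unipotent character multiplied by a linear one. By the hook formula a unipotent
character has $\pi'$-degree if and only if its partition has hooks of lengths $r$
and $r-1$. The only such partitions are $(r)$ and $(1^r)$. So $\Irr_{\pi'}(G)$
consists of the trivial character and the Steinberg character.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFM} A. Beltr\'an, M. J. Felipe, G. Malle, A. Moret\'o, G. Navarro,
 L. Sanus, R. Solomon and P. H. Tiep, Nilpotent and abelian Hall subgroups in
 finite groups. \emph{Trans. Amer. Math. Soc.} {\bf368} (2016), 2497--2513.

\bibitem{BMM} M. Brou\'e, G. Malle and J. Michel, Generic blocks of finite
 reductive groups. \emph{Ast\'erisque} {\bf212} (1993), 7--92.

\bibitem{CS} M. Cabanes and B. Sp\"ath, The McKay Conjecture on character
 degrees. \emph{Ann. of Math.}; arXiv:2410.20392.

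\bibitem{CB} D. Cabrera-Berenguer, A $\sigma$-McKay theorem for $\pi$-separable
 groups. arXiv:2608.26373.

\bibitem{CK} B. \c{C}\i narc\i\ and T. M. Keller, A new lower bound for the
 number of conjugacy classes. arXiv:2310.09459.

\bibitem{Atl} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
 R. A. Wilson, \emph{Atlas of Finite Groups}. Clarendon Press, Oxford, 1985.

\bibitem{Dade} E. C. Dade, Blocks with cyclic defect groups. \emph{Ann. of
 Math.} {\bf84} (1966), 20--48.

\bibitem{Fan} X. Fan, Brauer's Problem 21, the H\'ethelyi--K\"ulshammer
 conjecture at height zero, and Navarro's Problem 2.5. arXiv:2612.02126.

\bibitem{Ga} P. X. Gallagher, The number of conjugacy classes in a finite group.
 \emph{Math. Z.} {\bf118} (1970), 175--179.

\bibitem{GM} M. Geck and G. Malle, \emph{The Character Theory of Finite Groups
 of Lie Type}. Cambridge University Press, Cambridge, 2020.

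\bibitem{GH} E. Giannelli and N. N. Hung, Hall $\pi$-subgroups and characters of
 $\pi'$-degree. arXiv:2601.01544.

\bibitem{GSV} E. Giannelli, A. A. Schaeffer Fry and C. Vallejo, Characters of
 $\pi'$-degree. arXiv:1903.09609.

\bibitem{HK} L. H\'ethelyi and B. K\"ulshammer, On the number of conjugacy
 classes of a finite solvable group. \emph{Bull. London Math. Soc.} {\bf32}
 (2000), 668--672.

\bibitem{HM} G. Hiss and G. Malle, Low-dimensional representations of
 quasi-simple groups. \emph{LMS J. Comput. Math.} {\bf4} (2001), 22--63;
 Corrigenda, ibid. {\bf5} (2002), 95--126.

\bibitem{Hung} N. N. Hung, The continuity of $p$-rationality and a lower bound
 for $p'$-degree characters of finite groups. arXiv:2205.15899.

\bibitem{HKY} N. N. Hung, T. M. Keller and Y. Yang, A lower bound for the number
 of odd-degree representations of a finite group. arXiv:2004.03091.

\bibitem{HMM} N. N. Hung, G. Malle and A. Mar\'oti, On almost $p$-rational
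 characters of $p'$-degree. \emph{Forum Math.} {\bf34} (2022), 1475--1496.

\bibitem{Hup} B. Huppert, \emph{Endliche Gruppen I}. Springer, Berlin, 1967.

\bibitem{IMN} I. M. Isaacs, G. Malle and G. Navarro, A reduction theorem for the
 McKay conjecture. \emph{Invent. Math.} {\bf170} (2007), 33--101.

\bibitem{KS} S. Koshitani and B. Sp\"ath, The inductive Alperin--McKay and
 blockwise Alperin weight conditions for blocks with cyclic defect groups and
 odd primes. \emph{J. Group Theory} {\bf19} (2016), 777--813.

\bibitem{LS} V. Landazuri and G. M. Seitz, On the minimal degrees of projective
 representations of the finite Chevalley groups. \emph{J. Algebra} {\bf32}
 (1974), 418--443.

\bibitem{Le} V. A. Lebesgue, Sur l'impossibilit\'e, en nombres entiers, de
 l'\'equation $x^m=y^2+1$. \emph{Nouv. Ann. Math.} {\bf9} (1850), 178--181.

\bibitem{Li} M. W. Liebeck, The affine permutation groups of rank three.
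 \emph{Proc. London Math. Soc.} {\bf54} (1987), 477--516.

\bibitem{MaH} G. Malle, Height 0 characters of finite groups of Lie type.
 \emph{Represent. Theory} {\bf11} (2007), 192--220.

\bibitem{MM} G. Malle and A. Mar\'oti, On the number of $p'$-degree characters
 in a finite group. arXiv:1412.7613.

\bibitem{MN} G. Malle and G. Navarro, Brauer's Height Zero Conjecture for two
 primes. \emph{Math. Z.} {\bf295} (2020), 1723--1732.

\bibitem{Mar} A. Mar\'oti, A lower bound for the number of conjugacy classes of
 a finite group. \emph{Adv. Math.} {\bf290} (2016), 1062--1078.

\bibitem{MS} A. Mar\'oti and I. I. Simion, Bounding the number of classes of a
 finite group in terms of a prime. arXiv:2003.05356.

\bibitem{May} J. Maynard, Dense clusters of primes in subsets. \emph{Compos.
 Math.} {\bf152} (2016), 1517--1554.

\bibitem{NS} G. Navarro and B. Sp\"ath, On Brauer's Height Zero Conjecture.
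 \emph{J. Eur. Math. Soc.} {\bf16} (2014), 695--747.

\bibitem{Rossi} D. Rossi, The McKay Conjecture and central isomorphic character
 triples. arXiv:2204.10300.

\bibitem{VR} E. P. Vdovin and D. O. Revin, Theorems of Sylow type.
 \emph{Russian Math. Surveys} {\bf66} (2011), 829--870.

\bibitem{Wolf} T. R. Wolf, Variations on McKay's character degree conjecture.
 \emph{J. Algebra} {\bf135} (1990), 123--138.

\end{thebibliography}

\end{document}
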